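\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\de}{\partial}
\newcommand{\E}{{\cal E}}
\newcommand{\C}{{\cal C}}
\newcommand{\D}{{\cal D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\sc\Large Warped Scherk-Schwarz Breaking\\[2mm] from Boundary Conditions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.3in
\centerline{\large\bf Abstract}

\noindent
In the Randall-Sundrum model with flat branes, local supersymmetry
aligns the fermionic boundary conditions with the bulk gauging, so that
they cannot break supersymmetry spontaneously. We determine how far this
obstruction extends. For five-dimensional gauged supergravity with any
number of hypermultiplets we construct locally supersymmetric boundary
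actions, to the usual leading order in the fermions. We show that
boundary conditions can break the supersymmetry of a warped BPS wall
with flat branes if and only if one of the branes is tensionless in the
vacuum. The Scherk-Schwarz parameter is then arbitrary. We give exact
vacua of this kind, with one hypermultiplet on a smooth complete target
space and a Randall-Sundrum throat of any length. Finally we determine
their gravitino spectrum and prove that they have no tachyons for any
value of the twist.

\section{\sc Introduction}

When the fifth dimension is an interval $0\le y\le\pi R$, each boundary
is compatible with one half of the bulk supersymmetry. If the two halves
do not match, no supersymmetry survives in four dimensions. This is the
interval form of the Scherk-Schwarz (SS) mechanism~\cite{ss}, recently
reviewed in~\cite{benakli}. In flat space the mismatch is a continuous
parameter $\omega$, the breaking is spontaneous and the gravitino masses
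are $(j+\omega)/R$, $j\in\mathbb Z$.

Von Gersdorff, Pilo, Quir\'os, Riotto and Sanz~\cite{gpqrs} labelled the
fermionic boundary conditions (BC's) by points $z_0$, $z_\pi$ of the
Riemann sphere. They found that for aligned BC's a zero mode exists for
every value of the Wilson line, a situation they called {\em persistent
supersymmetry}. For the Randall-Sundrum (RS) background~\cite{rs} they
concluded that local supersymmetry forces this alignment, and hence
forbids spontaneous SS breaking. The obstruction had also been found
in~\cite{hnoo,bb}, and it was later rederived in conformal
supergravity~\cite{as}. In pure supergravity it can be avoided by
detuning the tensions, but the branes then become anti-de
Sitter~\cite{bb,br}. Constant boundary superpotentials on the RS
background have been studied as a substitute~\cite{msu}.

These negative results concern a slice of $AdS_5$. Here we ask the same
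question for any warped wall with flat slices that is supersymmetric in
the bulk (a BPS wall), with the backreaction of the hypermultiplets
included exactly. The answer depends only on the slope of the warp
factor at the two ends. If it is non-zero at both, supersymmetry is
persistent, also in the presence of vector multiplets. This contains the
RS results of~\cite{gpqrs,bb}. If it vanishes at one end, the whole
Riemann sphere of BC's becomes available there. We use the second case
to build warped Minkowski vacua in which supersymmetry is spontaneously
broken by a continuous twist, with no fields living on the branes. To
our knowledge such vacua have not been obtained before.

Several ingredients are known. Branes whose tension is a component of
the moment map appear in the orbifold constructions of~\cite{bkvp}, and
general gravitino BC's in pure supergravity were given in~\cite{bb}.
Rigid hypermultiplets on the interval were treated in~\cite{dgq}, and
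complex Lagrangian BC's are familiar from rigid sigma models~\cite{krs}.
Smooth BPS walls along which the warp factor has a maximum were
discussed in~\cite{cdkv} and constructed in~\cite{bd,al}. What we add is
the general boundary, the criterion for breaking, and the twisted vacua
with their spectrum and stability.

Section~\ref{action} constructs the boundary action, and
section~\ref{criterion} derives the criterion. Explicit vacua are given
in section~\ref{warped}. Their gravitino and boson masses are studied in
sections~\ref{fermions} and~\ref{bosons}, and section~\ref{conclusions}
contains a summary.

\section{\sc Supergravity action in the interval}
\label{action}

We consider five-dimensional supergravity with $n$ hypermultiplets
$(q,\zeta)$~\cite{cd,cdkv}, in Planck units and with a mostly plus
metric. The scalars span a quaternionic K\"ahler manifold ${\cal M}$,
with metric $\ip{\cdot}{\cdot}$, Ricci curvature $-(n+2)$ and complex
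structures obeying $J^1J^2=J^3$. For a triplet $\vec s$ we write
$J_s=\vec s\cdot\vec J$. The graviphoton $A_M$ gauges a Killing vector
$k$, whose moment map $\vec w$ satisfies
\be
D_X\vec w=\ip{\vec Jk}{X}\,,\qquad
{\rm tr}\,(\vec J\,\nabla k)=2n\,\vec w\,.
\label{moment}
\ee
For $n=0$, $\vec w$ is a constant. Apart from the Chern-Simons term, the
bosonic Lagrangian is
\be
{\cal L}_B=\tfrac12{\cal R}-\tfrac14F_{MN}F^{MN}-\tfrac12|D_Mq|^2-V\,,
\qquad V=-6\,\vec w^{\,2}+\tfrac92|k|^2\,,
\ee
with $D_Mq=\de_Mq+\sqrt6A_Mk$. The vielbein of ${\cal M}$ assigns to a
tangent vector $X$ a $2n\times2$ matrix $\E(X)$, with
\be
\E(J^rX)=i\,\E(X)\sigma^r\,,\qquad
\E(X)^\dagger\E(X)\propto|X|^2\,{\bf 1}\,.
\label{viel}
\ee
To leading order in the fermions the supersymmetry transformations
are~\footnote{Up to signs, $\vec w=\sqrt{2/3}\,g\vec P$ and
$k=gK/\sqrt6$ in the notation of~\cite{cdkv}. We fix the sign of
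$\vec w$ by (\ref{dpsi}) and that of $k$ by (\ref{moment}). The relative
sign in (\ref{dzeta}) is then the one for which (\ref{mono}) below
agrees with the Einstein equations. The values of the constants $c_i$
will not be needed.}
\begin{gather}
\delta e^a_M=\tfrac12\bar\epsilon\gamma^a\psi_M\,,\qquad
\delta A_M=c_1\bar\epsilon\psi_M\,,\qquad
\ip{X}{\delta q}=c_2\,\overline{\E(X)\epsilon}\;\zeta\,,\label{dbos}\\
\delta\psi_M=D_M\epsilon+\tfrac12\gamma_M\,\vec w\cdot\vec\sigma\,\epsilon
+c_3(\gamma_{MNP}-4g_{MN}\gamma_P)F^{NP}\epsilon\,,\label{dpsi}\\
\delta\zeta=c_4\left[\gamma^M\E(D_Mq)-3i\,\E(k)\right]\epsilon\,.
\label{dzeta}
\end{gather}
Here $D_M\epsilon$ contains the spin connection, the $SU(2)$ connection
of ${\cal M}$ and a term proportional to $A_M\vec w$. Throughout the
paper local supersymmetry is understood at this order, that is, without
the four-fermion terms of the action.

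We specify a boundary by a $2n$-dimensional submanifold
$N\subset{\cal M}$ and a unit triplet $\vec s$, covariantly constant
along $N$, such that
\be
J_s\,TN=TN\,,\qquad J_t\,TN=TN^\perp\quad\text{for}\quad
0\ne\vec t\perp\vec s\,.
\label{data}
\ee
These are the maximal K\"ahler submanifolds studied in~\cite{am}.

Such an $N$ exists locally through any point, for any $\vec s$ and any
tangent space obeying (\ref{data}) at that point. Indeed, the bundle of
unit triplets over ${\cal M}$ is a complex manifold, the twistor space.
Its horizontal spaces carry the complex structure $J_s$ and form a
holomorphic contact distribution. In a frame with $J^3=J_s$ their
symplectic form is proportional to
$\ip{J^1\cdot}{\cdot}+i\ip{J^2\cdot}{\cdot}$~\cite{salamon}. Thus
(\ref{data}) says that $TN$ is a complex Lagrangian subspace. By the
Darboux theorem there are local holomorphic coordinates in which the
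contact form is $du-p_adx^a$ and the chosen subspace is $du=dp_a=0$ at
the origin. For any holomorphic $G=O(x^3)$ the submanifold
\be
u=G(x)\,,\qquad p_a=\de G/\de x^a
\label{leg}
\ee
is horizontal, with Lagrangian tangent spaces. Its projection to
${\cal M}$ is the required $N$.

For $n=1$ we may also demand that the second fundamental form $I\!I$ of
$N$ vanish at the chosen point. Since $J_s$ is parallel,
$I\!I(X,J_sY)=J_sI\!I(X,Y)$, so it suffices to cancel the normal vector
$I\!I(X,X)$ for $X=\de_x$. Adding $cx^3$ to $G$ shifts this vector by the
normal component of $6c\,\de_p$, which takes every value as $c$ runs
over $\mathbb C$.

Given data $(N_f,\vec s_f)$ at the two ends $y_f$ ($f=0,\pi$), we take
the action
\be
S=S_{\rm bulk}+\sum_f\eta_f\int_{y_f}d^4x\sqrt{-\hat g}\,
\left(\Theta+3\,\vec s_f\cdot\vec w\right),\qquad \eta_\pi=-\eta_0=1\,.
\label{total}
\ee
Here $\hat g_{\mu\nu}$ is the induced metric, and $\Theta$ is the trace
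of the extrinsic curvature $\Theta_{\mu\nu}$. The latter is defined with
the unit normal pointing towards increasing $y$, as are $\gamma_5$ and
the normal derivative $D_n$. The brane tensions are
$-3\eta_f\,\vec s_f\cdot\vec w$. For the rest of this section we omit
the label $f$ on the data.

To write the fermionic BC's, let $P$ be $+1$ on $TN$ and $-1$ on
$TN^\perp$. By (\ref{data}) the orthogonal map $J_sP$ commutes with all
$J^r$ and squares to $-1$. It therefore acts on $\E$ from the left as a
matrix $iZ\in USp(2n)$, with $Z$ hermitian and $Z^2=1$. With
(\ref{viel}) this gives $\E(PX)=Z\,\E(X)\,\vec s\cdot\vec\sigma$. Define
$\Gamma=\gamma_5\,\vec s\cdot\vec\sigma$ on $SU(2)$ doublets and
$\Gamma=-\gamma_5Z$ on hyperinos, so that
\be
\Gamma\,\E(X)\epsilon=-\E(PX)\,\Gamma\epsilon\,.
\label{inter}
\ee
We call a spinor even if $\Gamma=+1$ on it and odd if $\Gamma=-1$, and
impose on the boundary
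\be
q\in N\,,\qquad A_\mu=0\,,\qquad \psi_\mu,\ \zeta,\ \epsilon\ \ \text{even}.
\label{bc1}
\ee
For doublets this is the general BC of~\cite{gpqrs}, with $z_f$ the
stereographic coordinate of $\vec s_f$. The $U(1)$ gauge parameter
vanishes on the boundary, so $N$ need not be invariant under $k$.

The variation of the bosonic action with respect to the bosons $\Phi$,
subject to (\ref{bc1}), is $\int E\cdot\delta\Phi+{\cal B}(\delta\Phi)$.
Here $E$ denotes the bulk equations of motion (EOM), and
\begin{gather}
{\cal B}(\delta\Phi)=-\sum_f\eta_f\int_{y_f}\sqrt{-\hat g}\left[
\tfrac12(\C^{\mu\nu}-\C^\rho_{\ \rho}\,\hat g^{\mu\nu})\delta\hat g_{\mu\nu}
+\ip{\C_q}{\delta q}\right],\\
\C_{\mu\nu}=\Theta_{\mu\nu}+\vec s\cdot\vec w\;\hat g_{\mu\nu}\,,\qquad
\C_q=\tfrac12(1+P)\left(D_nq-3J_sk\right).
\end{gather}
We used (\ref{moment}) and the constancy of $\vec s$ along $N$. The
action principle thus supplies the remaining BC's,
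\be
\C_{\mu\nu}=0\,,\qquad \C_q=0\,.
\label{bc2}
\ee

Write the quadratic action of the fermions $\Lambda=(\psi_M,\zeta)$ as
$\frac12\int\bar\Lambda\D\Lambda$. Only the kinetic terms contain
derivatives of $\Lambda$. Hence
\be
\Omega(\Lambda_1,\Lambda_2)=\int\left(\bar\Lambda_1\D\Lambda_2
-\bar\Lambda_2\D\Lambda_1\right)
\ee
is a boundary integral built from
$\bar\psi_{1\mu}\gamma^{\mu5\nu}\psi_{2\nu}$ and
$\bar\zeta_1\gamma_5\zeta_2$. Because
$\overline{\Gamma\lambda}=-\bar\lambda\Gamma$, a bilinear
$\bar\lambda_1M\lambda_2$ in even spinors vanishes whenever $M$ commutes
with $\Gamma$. So $\Omega$ vanishes on even fields, and the fermionic
variational problem gives no further condition.

We now check supersymmetry. The same property of bilinears gives
$\delta A_\mu=0$. It also shows that $\delta q$ is tangent to $N$, since
$\E(X)\epsilon$ is even for normal $X$ by (\ref{inter}).

In $\delta\psi_\mu$ we have
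$D_\mu\epsilon=\hat D_\mu\epsilon+\frac12\Theta_{\mu\nu}\gamma^\nu\gamma_5\epsilon$,
where the intrinsic derivative $\hat D_\mu$ commutes with $\Gamma$. As
$F_{\mu\nu}=0$, the field strength enters only with the matrices
$\gamma_{\mu\nu5}$ and $\gamma_5$, which commute with $\Gamma$. So does
$\gamma_\mu\,\vec t\cdot\vec\sigma$ for $\vec t\perp\vec s$. In the term
with $\vec s\cdot\vec w$ we use
$\vec s\cdot\vec\sigma\,\epsilon=\gamma_5\epsilon$. In $\delta\zeta$ the
term $\gamma^\mu\E(\de_\mu q)\epsilon$ is even, and the other two
combine into $\E(D_nq-3J_sk)\gamma_5\epsilon$. The odd parts are
therefore
\be
(\delta\psi_\mu)_{\rm odd}=\tfrac12\,\C_{\mu\nu}\gamma^\nu\gamma_5\epsilon\,,
\qquad
(\delta\zeta)_{\rm odd}=c_4\,\E(\C_q)\gamma_5\epsilon\,.
\label{odd}
\ee
Thus (\ref{bc1}) is preserved by all local transformations precisely
when (\ref{bc2}) holds.

Next consider the action. Its invariance in the bulk means that
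\be
E\cdot\delta_\epsilon\Phi+\bar\Lambda\,\D\,\delta_\epsilon\Lambda=0\,.
\label{noether}
\ee
This holds pointwise, because the left-hand side contains no derivative
of $\Lambda$ and integrates to zero for every $\Lambda$ of compact
support. Consequently
\be
\delta_\epsilon S={\cal B}(\delta_\epsilon\Phi)
+\tfrac12\,\Omega(\delta_\epsilon\Lambda,\Lambda)\,,
\label{dS}
\ee
which vanishes by (\ref{bc2}) and (\ref{odd}).

Finally, the variation of (\ref{bc2}) produces no new restriction on
solutions. Let $\kappa$ be an extension of (\ref{odd}) into the bulk,
linear in $\C$. The terms of (\ref{noether}) with two normal derivatives
must cancel among themselves, for arbitrary values of
$\de_n\Theta_{\mu\nu}$ and $\de_nD_nq$. Their coefficients are the ones
that appear in ${\cal B}$ and $\Omega$. Replacing these two values by
$\C_{\mu\nu}$ and $\C_q$ gives, for even $\Lambda$ and without
use of (\ref{bc2}),~\footnote{For the gravitino, with kinetic term
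$-\frac12\bar\psi_M\gamma^{MNP}D_N\psi_P$, this can be checked directly
from $\C_{\mu\rho}\gamma^\rho\gamma^{\mu\nu}=
\C^\rho_{\ \rho}\gamma^\nu-\C^{\nu\mu}\gamma_\mu$.}
\be
{\cal B}(\delta_\epsilon\Phi)+\Omega(\kappa,\Lambda)=0\,.
\label{cancel}
\ee
The transformation $\delta'\Phi=\delta_\epsilon\Phi$,
$\delta'\Lambda=\delta_\epsilon\Lambda-\kappa$ preserves (\ref{bc1}) off
shell. By (\ref{dS}) and (\ref{cancel}) it gives
$\delta'S=-\int\bar\kappa\,\D\Lambda$. This is a product of two EOM, so
its first variation vanishes on a solution. Hence $\delta'$, which
equals $\delta_\epsilon$ on solutions, maps stationary points of $S$ to
stationary points. The theory (\ref{total}) is locally supersymmetric
for every choice of the data $(N_f,\vec s_f)$.

\section{\sc Persistent and broken supersymmetry}
\label{criterion}

Consider a background
\be
ds^2=a^2(y)\,\eta_{\mu\nu}dx^\mu dx^\nu+dy^2\,,\qquad q=q(y)\,,
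\ee
with $a$ not constant. A Wilson line for $A_5$ can be gauged away at the
price of moving $N_\pi$ with the gauged isometry. Since our boundary
data are arbitrary, we lose nothing by setting $A_M=0$.

The background is a BPS wall if it has an $x$-independent Killing spinor
when the BC's are ignored. This is the setting in which any breaking is
due to the BC's. Such walls solve the bulk EOM and are characterized
by~\cite{cdkv}
\be
\vec w=W\vec Q\,,\qquad \frac{a'}{a}=-W\,,\qquad q'=3J_Qk\,,\qquad
\gamma_5\,\vec Q\cdot\vec\sigma\,\epsilon=\epsilon\,.
\label{bps}
\ee
We let $W$ take either sign, so that the unit triplet $\vec Q$ is
covariantly constant along the wall. From (\ref{moment}) one gets
\be
W'=3|k|^2=\tfrac13|q'|^2\,.
\label{mono}
\ee
If $k$ vanishes somewhere on the wall, then $q$ is constant and we have
the RS geometry with constant $W\neq0$. Otherwise $W$ is strictly
increasing. In either case $W$ has at most one zero, and at such a zero
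$a$ takes its largest value.

On the wall $\Theta_{\mu\nu}=-W\hat g_{\mu\nu}$. The BC's (\ref{bc2})
then read
\begin{gather}
W(y_f)\left[1-\vec s_f\cdot\vec Q(y_f)\right]=0\,,\label{key}\\
v_f\equiv(J_Q-J_{s_f})\,k\ \perp\ TN_f\,.\label{key2}
\end{gather}

Suppose first that $W\ne0$ at both ends. Then (\ref{key}) gives
$\vec s_f=\vec Q(y_f)$, so the bulk Killing spinor is even at both
boundaries and supersymmetry is unbroken. This conclusion does not rely
on our choice of boundary action. By the first equation in (\ref{odd}),
condition (\ref{key}) is needed for local supersymmetry to preserve the
gravitino BC on this background, whatever BC's the other fields obey.
With vector multiplets $\delta\psi_\mu$ keeps the same form on the wall,
with $\vec w$ depending also on their scalars~\cite{cdkv}. The
conclusion therefore holds in that case too.

Suppose next that $W$ vanishes at one end, say $y=0$. At $y=\pi R$ take
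any $N_\pi$ through $q(\pi R)$ with $\vec s_\pi=\vec Q$, which solves
both conditions there. At $y=0$, Eq.~(\ref{key}) is empty. We may choose
any $\vec s_0$, and define the SS parameter by
\be
\vec s_0\cdot\vec Q(0)=\cos2\pi\omega\,,\qquad 0<\omega\le\tfrac12\,.
\label{omega}
\ee
It remains to solve (\ref{key2}). Take a frame with $J^3=J_{s_0}$, and a
quaternionic orthonormal basis $e_1,\dots,e_n$ at $q(0)$ with $e_1$
along $v_0$. The subspace
\be
T={\rm span}\,\{J^1e_a,\ J^2e_a\}\,,\qquad
T^\perp={\rm span}\,\{e_a,\ J^3e_a\}
\label{T}
\ee
satisfies (\ref{data}) and is orthogonal to $v_0$. By
section~\ref{action} there is an $N_0$ tangent to $T$. With these data
the wall solves all bulk EOM and all BC's of a locally supersymmetric
action.

This solution has no supersymmetry. Using (\ref{viel}) and (\ref{bps}),
\be
\delta\zeta=3ic_4\,\E(k)\left(\gamma_5\,\vec Q\cdot\vec\sigma-1\right)\epsilon\,.
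\ee
Since $k\neq0$, every Killing spinor obeys the projection in
(\ref{bps}), even if it depends on $x$. If it is also even at $y=0$,
then $(\vec s_0-\vec Q)\cdot\vec\sigma\,\epsilon=0$ there. Hence
$\epsilon$ vanishes at $y=0$, and by $\delta\psi_5=0$ it vanishes
everywhere.

We have thus established our main result. {\em In gauged supergravity
with hypermultiplets, a warped BPS wall with flat branes admits locally
supersymmetric BC's of the form (\ref{bc1}) that break supersymmetry if
and only if $a'$ vanishes at one end of the interval. The gravitino BC
at that end can then be any point of the Riemann sphere.} The brane in
question is tensionless in the vacuum. It lies at the maximum of the
warp factor, so the twist can only be located at the ultraviolet end.

There is no conflict with~\cite{gpqrs,hnoo,bb}, where $W$ is a non-zero
constant. Nor is there one with the requirement of~\cite{as} that a
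twist by a bulk symmetry commute with the gauging, since our
construction does not use any symmetry relating the two boundaries.

\section{\sc Warped geometry}
\label{warped}

We now realize the second case with one hypermultiplet, for which
${\cal M}$ is a self-dual Einstein space of Ricci curvature $-3$.
Suppose that it contains a totally geodesic surface $\Sigma$ of constant
curvature $K\ne0$, that $k$ is tangent to $\Sigma$, and that
$\nabla k=0$ at a point $q_0\in\Sigma$. Examples follow below. With
$k_0=|k(q_0)|>0$ we can choose coordinates on $\Sigma$, centred at
$q_0$, such that
\be
ds^2_\Sigma=d\rho^2+h\,d\tau^2\,,\qquad k=\de_\tau\,,\qquad
h=k_0^2\cos^2(\sqrt K\rho)\,.
\ee

Define $\vec Q$ on $\Sigma$ by $J_Qk=\sqrt h\,\de_\rho$. It is
covariantly constant because $\Sigma$ is totally geodesic, and the pair
$(\Sigma,\vec Q)$ obeys (\ref{data}). The antisymmetric map $\nabla k$
preserves the tangent and normal planes of $\Sigma$, while $J_t$
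exchanges them for $\vec t\perp\vec Q$. So (\ref{moment}) gives
$\vec w=W\vec Q$, $W(q_0)=0$ and $dW=\sqrt h\,d\rho$. It follows that
$h=k_0^2-KW^2$. On $T\Sigma$ the map $J_Q\nabla k$ is the Hessian of
$W$, and on the normal plane it is fixed by the trace in (\ref{moment}):
\be
J_Q\nabla k\,\big|_{T\Sigma}=-KW\,,\qquad
J_Q\nabla k\,\big|_{T\Sigma^\perp}=(1+K)W\equiv b\,.
\label{b}
\ee
The wall that starts at $q_0$ stays in $\Sigma$, with $\tau=0$,
$\rho'=3\sqrt h$ and $W'=3(k_0^2-KW^2)$. Its exact form is
\be
W=\lambda\tanh(3K\lambda y)\,,\qquad
a=\left[\cosh(3K\lambda y)\right]^{-1/(3K)},\qquad
\lambda=k_0/\sqrt K\,.
\label{wall}
\ee

At $y=\pi R$ we choose $(N_\pi,\vec s_\pi)=(\Sigma,\vec Q)$. At $y=0$ we
choose $N_0$ as in (\ref{omega}) and (\ref{T}), with $I\!I=0$ at $q_0$.
These data do not depend on $R$. One and the same action therefore has a
Minkowski vacuum with broken supersymmetry for every radius, as in the
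flat SS mechanism.

Two examples are symmetric spaces, with $k$ a boost based at $q_0$. The
space $SO(4,1)/SO(4)$ contains a hyperbolic plane with $K=-1$. Here
$N_0$ is simply another totally geodesic plane. The space $SU(2,1)/U(2)$
of the universal hypermultiplet contains the totally real plane
$SO(2,1)/SO(2)$, with $K=-\frac12$. For negative $K$ the warp factor
(\ref{wall}) is a power of a cosine, and the interval must end before
its first zero.

An RS throat requires $K>0$. It is provided by the self-dual Einstein
metrics~\cite{pedersen}
\begin{gather}
ds^2_{\cal M}=\frac{dr^2}{\Delta}+\Delta\,(dt+2\ell\cos\vartheta\,d\varphi)^2
+(r^2-\ell^2)(d\vartheta^2+\sin^2\!\vartheta\,d\varphi^2)\,,\nonumber\\
\Delta=\frac{r+\ell}{r-\ell}\left[(r-\ell)^2-4\ell^2+1\right],\qquad
\ell=\frac{p}{4\sqrt{p-1}}\,,\qquad p=3,4,\dots
\end{gather}
Spaces of this type were used for smooth walls in~\cite{bd,al}. Here
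$r\ge r_0=\ell+\sqrt{4\ell^2-1}$, and $t$ has period $8\pi\ell/p$. This
period equals $4\pi/\Delta'(r_0)$, so the metric is smooth and complete.
The sphere $r=r_0$ is the fixed set of $\de_t$ and is therefore totally
geodesic. Its squared radius is $r_0^2-\ell^2=(p-2)/2$, which gives
$K=2/(p-2)$.

Let $k$ be a generator of the $SU(2)$ isometry group and $q_0$ a point
on the corresponding equator. Consider the element of the stabilizer of
$q_0$ that turns the sphere by $\pi$. It reverses $k$. It also commutes
with $\nabla k(q_0)$, since it acts by rotations on the tangent and
normal planes. Hence $\nabla k(q_0)=0$, as required. The warp factor is
\be
a(y)=\left[\cosh\frac{6\lambda y}{p-2}\right]^{-(p-2)/6}
\ \longrightarrow\ 2^{(p-2)/6}\,e^{-\lambda y}\qquad(y\to\infty)\,.
\label{throat}
\ee
The geometry is regular, and away from $y=0$ it approaches $AdS_5$ with
an arbitrarily large hierarchy. The positive tension of the RS
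ultraviolet brane has been replaced by the energy of the bulk
hypermultiplet.

\section{\sc Fermions in the twisted vacuum}
\label{fermions}

This section applies to any wall with $W(0)=0$, normalized to $a(0)=1$.
The spin-$\frac32$ modes have
$\gamma^\mu\psi_\mu=\de^\mu\psi_\mu=0$ and do not mix with $\psi_5$ or
$\zeta$. For them the gravitino equation
$\gamma^{MNP}(D_N+\frac12\gamma_N\vec w\cdot\vec\sigma)\psi_P=0$
becomes, in an $SU(2)$ frame parallel along the wall,
\be
\left[\gamma^\nu\de_\nu+\gamma_5\left(\de_y+\frac{a'}{a}\right)
+\frac32\,W\,\vec Q\cdot\vec\sigma\right]\psi_\mu=0\,.
\ee
Put $\vec Q$ along the third axis. Write the profiles of the two chiral
components as $a^{1/2}\phi_1$ and $a^{-5/2}\phi_2$, the first being the
one selected by (\ref{bps}). A mode of Majorana mass $m$ then obeys
\be
\phi_1'=m\,a^{-4}\bar\phi_2\,,\qquad \phi_2'=-m\,a^2\bar\phi_1\,,
\label{grav}
\ee
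which for constant $W$ is the system given in~\cite{bb}. After a
rotation about $\vec Q$ the BC's are
\be
\sin\pi\omega\;\phi_1(0)-\cos\pi\omega\;\phi_2(0)=0\,,\qquad
\phi_2(\pi R)=0\,.
\label{gravbc}
\ee

The real and imaginary parts solve the same real problem with opposite
signs of $m$. We may therefore take $\phi_i$ real and let $m$ have
either sign. In terms of the Pr\"ufer angle, $\tan\alpha=\phi_2/\phi_1$,
\be
-\alpha'=m\left(a^2\cos^2\!\alpha+a^{-4}\sin^2\!\alpha\right),\qquad
\alpha(\pi R)=0\,.
\label{pruefer}
\ee
The bracket is bounded below by a positive constant. So $\alpha(0;m)$ is
an odd, strictly increasing and unbounded function of $m$. There is
exactly one mass for each $j\in\mathbb Z$, given by
\be
\alpha(0;m_j)=\pi(j+\omega)\,.
\label{masses}
\ee
For $a=1$ this is $m_j=(j+\omega)/R$. The lightest mass is $m_0>0$, and
it grows strictly with $\omega$.

To estimate it, normalize $\phi_1(\pi R)=1$, $\phi_2(\pi R)=0$ and call
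$d(m)$ the left-hand side of the first equation in (\ref{gravbc}).
Iterating (\ref{grav}) shows that $d$ is an entire function of
exponential type, with
\begin{gather}
d(m)=\sin\pi\omega\left[1-m\,I_1\cot\pi\omega-m^2I_2+O(m^3)\right],\\
I_1=\int_0^{\pi R}a^2\,dy\,,\qquad
I_2=\int_0^{\pi R}dy\;a^{-4}(y)\int_y^{\pi R}a^2\,.\nonumber
\end{gather}
Its zeros are the $m_j$, since the real problem is self-adjoint, and
they are simple. By Hadamard's factorization theorem
$(\log d)''(0)=-\sum_j m_j^{-2}$. We obtain the exact sum rule
\be
\sum_{j\in\mathbb Z}\frac1{m_j^2}=I_1^2\cot^2\pi\omega+2I_2\,,
\label{sum}
\ee
which bounds $m_0$ from below.

For an upper bound, note that $0\le\alpha\le\pi/2$ on the lightest mode.
Eq.~(\ref{pruefer}) gives $-(\tan\alpha)'\ge m_0a^2$ and
$(\cot\alpha)'\ge m_0a^{-4}$. Integrating the first inequality from
$\pi R$ and the second from $0$, and multiplying the results, we find
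for every $y$
\be
m_0\left(\int_y^{\pi R}a^2\right)
\left(\cot\pi\omega+m_0\int_0^ya^{-4}\right)\le1\,.
\label{upper}
\ee

For small twist, (\ref{sum}) and (\ref{upper}) at $y=0$ give
$m_0=\pi\omega/I_1+O(\omega^3)$. The breaking can thus be turned off
continuously. For fixed $\omega$ and a long throat (\ref{throat}), $I_1$
stays finite while $I_2$ is of order $[\lambda a(\pi R)]^{-2}$. Taking
$y=\pi R-1/\lambda$ in (\ref{upper}), both bounds are then of order
$\lambda\,a(\pi R)$. The gravitino mass is set by the warped-down scale.

\section{\sc Bosons in the twisted vacuum}
\label{bosons}

Supersymmetry no longer guarantees stability, and for
$0<\omega<\frac12$ the BC at $y=0$ couples scalars that are independent
in the bulk. We now show that in the vacua of section~\ref{warped} every
bosonic mode, $\Box_4=m^2$, has $m^2$ real and non-negative. We may
assume $m^2\ne0$ and decompose by four-dimensional spin.

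The spin-two profiles obey $(a^4H')'=-m^2a^2H$, with $H'=0$ at both
ends. The transverse graviphoton obeys $(a^2A')'=(6a^2h-m^2)A$, with
$A=0$ at both ends. An integration by parts gives $m^2\ge0$ in both
cases. Massive vector perturbations of the metric are pure gauge.

For the scalars we write
\be
\delta q=\xi\,\de_\rho+\tau\,k+\chi\,,\qquad \chi\perp T\Sigma\,,
\ee
and use the longitudinal gauge~\cite{radion},
\be
ds^2=a^2(1+2\Psi)\,\eta_{\mu\nu}dx^\mu dx^\nu+(1-4\Psi)\,dy^2\,.
\ee
The boundaries are not displaced in this gauge. A displacement would add
a term of the form $\de_\mu\de_\nu(\cdot)$ to $\Theta_{\mu\nu}$, which
(\ref{bc2}) forbids. Since $\Sigma$ is totally geodesic and $\nabla V$
is tangent to it, the bulk equations split into three sectors.

The first contains $\xi$ and $\Psi$. Define
\be
B\equiv\delta\left(\de_n\rho-3\sqrt h\right)
=\xi'+2\rho'\Psi-\frac{\rho''}{\rho'}\,\xi\,.
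\ee
The $(\mu5)$ and $(55)$ Einstein equations are
$3(a^2\Psi)'=-a^2\rho'\xi$ and $3m^2\Psi=a^2\rho'B$. By the second,
$a^4\bar\xi B=3m^2(a^2\Psi)\,\bar\xi/\rho'$. Differentiating, with
$(\xi/\rho')'=B/\rho'-2\Psi$, gives
\be
(a^4\bar\xi B)'=a^4|B|^2-m^2a^2\left(|\xi|^2+6|\Psi|^2\right).
\label{id1}
\ee

The second contains $\tau$ and the graviphoton. Set $D_\mu\tau=\de_\mu c$
and $D_y\tau=U$, so that $c=\tau$ on the boundaries. The fifth component
of the Maxwell equations and current conservation read
$m^2(c'-U)=-6a^2hU$ and $(a^4hU)'=-m^2a^2hc$. Hence
\be
(a^4h\,\bar c\,U)'=a^4h|U|^2
-m^2a^2\left(h|c|^2+\tfrac16|c'-U|^2\right).
\label{id2}
\ee

The third contains $\chi$, which in a parallel frame obeys
$(a^4\chi')'=(a^4M^2-m^2a^2)\chi$. For a unit normal $X$ the mass matrix
is $M^2=\nabla^2V(X,X)-9h\,{\rm sec}(X,\de_\rho)$, where sec denotes the
sectional curvature of ${\cal M}$. From (\ref{moment}), (\ref{b}) and
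the Killing equation,
\be
\tfrac12\nabla^2\vec w^{\,2}(X,X)=h+Wb\,,\qquad
\tfrac12\nabla^2|k|^2(X,X)=b^2-h\,{\rm sec}(X,k)\,.
\ee
In a four-dimensional Einstein space orthogonal planes have the same
curvature, so the normal plane has curvature $K$. Therefore
${\rm sec}(X,k)+{\rm sec}(X,\de_\rho)=-3-K$. Using $b'=3(1+K)h$ we find,
for every $X$,
\be
M^2=(15+9K)h-12Wb+9b^2=6h+3b'-12Wb+9b^2\,.
\ee
This form allows us to complete the square:
\be
\left[a^4\bar\chi\cdot(\chi'-3b\chi)\right]'
=a^4\left(|\chi'-3b\chi|^2+6h|\chi|^2\right)-m^2a^2|\chi|^2\,.
\label{id3}
\ee

We now add (\ref{id1}), (\ref{id2}) and (\ref{id3}) and integrate over
the interval. The boundary term is $a^4\ip{\overline{\delta q}}{\Pi}$,
where
\be
\Pi=B\,\de_\rho+U\,k+(\chi'-3b\chi)\,.
\ee
At $y=\pi R$ the BC's give $\chi=B=U=0$, so this term vanishes. At $y=0$
we have $\rho''=h'=b=0$, and $\Pi$ is the covariant variation of $D_nq$.
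Moreover $\nabla k$ and the second fundamental form of $N_0$ vanish at
$q_0$, and $\vec s_0$ is parallel along $N_0$. The linearized condition
$\C_q=0$ therefore says that $\Pi$ is normal to $N_0$. Since $\delta q$
is tangent to $N_0$, the boundary term vanishes here too, whatever the
value of $\omega$. We are left with
\be
m^2=\frac{\int a^4\left(|B|^2+h|U|^2+|\chi'-3b\chi|^2+6h|\chi|^2\right)dy}
{\int a^2\left(|\xi|^2+6|\Psi|^2+h|c|^2+\frac16|c'-U|^2+|\chi|^2\right)dy}
\ \ge\ 0\,.
\ee
Thus {\em the vacua of section~\ref{warped} are free of tachyons for all
values of $\omega$ and $R$.}

\section{\sc Conclusions}
\label{conclusions}

We have constructed locally supersymmetric boundaries for
five-dimensional gauged supergravity with hypermultiplets, and used them
to decide when BC's can break the supersymmetry of a warped BPS wall
with flat branes. By Eq.~(\ref{key}), the alignment found
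in~\cite{gpqrs} is enforced by the tension of each brane. Supersymmetry
is persistent whenever both tensions are non-zero. When the ultraviolet
brane is tensionless, every twist is allowed, however strong the warping
in the bulk. The geometry (\ref{throat}) realizes this case with an RS
hierarchy, a gravitino mass that depends continuously on the SS
parameter, a classically undetermined radius and no tachyons.

Local supersymmetry has been established to leading order in the
fermions, the order at which the earlier obstruction was derived. As in
the RS model, flat branes require tuned boundary data: here $N_0$ must
pass through a zero of the moment map. In general $N_0$ has been
constructed in a neighbourhood of the vacuum, which is all that the
spectrum depends on. The absence of tachyons has been proved for the
family of section~\ref{warped}, and is not claimed for every wall
allowed by the criterion. Quantum corrections, which should lift the
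radius, have not been considered.

\end{document}
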